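\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\title{Many similar polygons without parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar set is parallelogram-free if it contains neither three collinear points nor the four vertices of a parallelogram. \'Abrego and Fern\'andez-Merchant showed that the maximum number of similar copies of a fixed parallelogram-free pattern in such a set of $n$ points lies between $\Omega(n\log n)$ and $O(n^{3/2})$.

We prove a lower bound of $n^{7/5-o(1)}$ for every such pattern inscribed in a circle, and for almost every pattern with a given number of points. For regular polygons with an odd number of sides the bound is $\Omega(n^{7/5})$. For all remaining patterns we obtain $n(\log n)^{\log\log\log n}$, so $n\log n$ is never the right order of magnitude.

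We also construct, for every $k$, a system of $k$ Sidon sets of size at most $n$ with $\Omega(n^{7/5})$ transversal $k$-term arithmetic progressions.
\end{abstract}

\section{Introduction}

We study how often a fixed pattern can occur, up to similarity, in a planar point set without parallelograms. Identify the plane with $\CC$. A {\em pattern} is a set $P=\{t_1,\ldots,t_k\}\subset\CC$ with $k\ge 3$, and a {\em similar copy} of $P$ is a set
$$b+wP=\{b+wt_1,\ldots,b+wt_k\}\qquad\hbox{with}\qquad b,w\in\CC,\quad w\ne 0.$$
Elekes and Erd\H os~\cite{EE} proved that every pattern has $n^{2-o(1)}$ similar copies in a suitable set of $n$ points. Laczkovich and Ruzsa~\cite{LR} showed that $\Omega(n^2)$ copies are possible exactly when all cross-ratios
$$(a,b;c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}$$
of four distinct points of $P$ are algebraic. These constructions are based on generalized arithmetic progressions, which are full of parallelograms.

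Call a set {\em parallelogram-free} if it contains neither three collinear points nor the four vertices of a parallelogram. For a parallelogram-free pattern $P$, let $f_P(n)$ be the maximum number of similar copies of $P$ in a parallelogram-free set of $n$ points. This function was introduced by \'Abrego and Fern\'andez-Merchant~\cite{AF}, who proved that
\begin{equation}\label{eqn:AF}
f_P(n)=\Omega(n\log n)\qquad\hbox{and}\qquad f_P(n)=O(n^{3/2}).
\end{equation}
We are concerned with patterns of at least four points, for which we know of no improvement to either bound. The first question raised by (\ref{eqn:AF}) is whether $f_P(n)=n^{1+o(1)}$. Our main result answers it in the negative for all cyclic polygons. Throughout, implied constants may depend on $P$, and logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:cyclic}
Let $P$ be a parallelogram-free pattern whose points lie on a circle. Then $f_P(n)\ge n^{7/5-o(1)}$. If the cross-ratios of $P$ are algebraic, then $f_P(n)=\Omega(n^{7/5})$.
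\end{theorem}

In particular, for every odd $k$ there are parallelogram-free sets of $n$ points that span $\Omega(n^{7/5})$ regular $k$-gons. (For even $k$, the regular $k$-gon itself contains a rectangle.)

The circle enters the proof only through an algebraic condition. Let $L_P$ be the field generated over $\QQ$ by the cross-ratios of $P$. Say that $P$ is {\em ordinary} if
\begin{equation}\label{eqn:ordinary}
\rho:=\frac{t_1-t_3}{t_2-t_3}\notin L_P .
\end{equation}

\begin{theorem}\label{thm:main}
Let $P$ be an ordinary parallelogram-free pattern, and let $r$ be the transcendence degree of $L_P$ over $\QQ$. There is a constant $C$ such that, for large $n$,
$$f_P(n)\ge n^{7/5}\exp\left(-C(\log n)^{r/(r+1)}\right).$$
\end{theorem}

If $P$ lies on a circle, then $L_P\subset\RR$ and $\rho\notin\RR$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:cyclic}. It also applies whenever $t_1,\ldots,t_k$ are algebraically independent, and hence to almost every pattern. Indeed, in that case the automorphism $t_i\mapsto 1/t_i$ of $\QQ(t_1,\ldots,t_k)$ fixes every cross-ratio but multiplies $\rho$ by $t_2/t_1$.

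A different construction gives a weaker bound with no condition on the pattern.

\begin{theorem}\label{thm:all}
Let $P$ be any parallelogram-free pattern. Then, for large $n$,
$$f_P(n)\ge n\,(\log n)^{\log\log\log n}.$$
\end{theorem}

We do not determine the exponent of $f_P(n)$. For ordinary patterns the gap between $7/5$ and $3/2$ remains, and for the other patterns we do not know whether $f_P(n)\ge n^{1+c}$ for some $c=c(P)>0$.

The proof of Theorem~\ref{thm:main} begins in the field with $p^5$ elements, where it uses two classical facts. The first is that $x^{p+1}$ is a planar function, which goes back to Dembowski and Ostrom~\cite{DO}. The second is the relation among the five cross-ratios of a pentagon, familiar from Gauss's pentagramma mirificum and from the cycle of Lyness~\cite{L}. Coulter, Matthews and Timmons~\cite{CMT} used planar polynomials to build tripartite graphs with many triangles and no $4$-cycle between any two parts; see also Fang and Xu~\cite{FX} for that problem. Our finite field construction is of the same kind, with whole lines in place of triangles. To move it to the plane we use sets of polynomials with bounded coefficients, as in~\cite{EE,LR}.

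\subsection{An application to Sidon sets}

A subset $A$ of an abelian group is a {\em Sidon set} if $a+b=c+d$ with $a,b,c,d\in A$ implies $a\in\{c,d\}$. Thus a planar set is parallelogram-free exactly when it is a Sidon set with no three points on a line. A Sidon set of integers contains no nonconstant three-term progression. Nevertheless, a few Sidon sets together can carry many long progressions.

\begin{theorem}\label{thm:sidon}
Fix $k\ge 4$. There is a constant $c>0$ such that, for large $n$, there are disjoint Sidon sets $A_1,\ldots,A_k\subset\ZZ$ of size at most $n$ for which $A_1\times\cdots\times A_k$ contains at least $c\,n^{7/5}$ arithmetic progressions $(a_1,\ldots,a_k)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

A {\em Sidon cap} in a vector space over a field $F$ is a Sidon set with no three points on an affine line over $F$. Most of the work lies in the following statement.

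\begin{proposition}\label{prop:lines}
Let $\tau_1,\ldots,\tau_k$ be complex numbers, let $L=\QQ(\tau_1,\ldots,\tau_k)$, and let $r$ be the transcendence degree of $L$. There is a constant $C$ such that the following holds for large $N$. There are sets $A_1,\ldots,A_k\subset L^{10}$ of size at most $N$, each a Sidon cap in $\CC^{10}$, and at least
$$N^{7/5}\exp\left(-C(\log N)^{r/(r+1)}\right)$$
pairs $(\alpha,\beta)\in L^{10}\times L^{10}$ such that $\alpha+\tau_i\beta\in A_i$ for all $i$.
\end{proposition}

We first prove a version of this over $\FF_p$, then lift it to $L$, and finally map it to the plane.

\subsection{A construction over a finite field}

\begin{lemma}\label{lem:finite}
Let $p$ be an odd prime. There are Sidon caps $\Gamma_t\subset\FF_p^{10}$ of size $p^5$, one for each $t\in\FF_p$, and a set $\mathcal L\subset\FF_p^{10}\times\FF_p^{10}$ of at least $p^7$ pairs, such that $\alpha+t\beta\in\Gamma_t$ for all $(\alpha,\beta)\in\mathcal L$ and $t\in\FF_p$.
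\end{lemma}

\begin{proof}
Let $E=\FF_{p^5}$ and identify $E^2$ with $\FF_p^{10}$. In this proof, for $x\in E$ we write $x_i=x^{p^i}$, with indices modulo $5$. Put
$$Q(x)=x_2x_3\qquad\hbox{and}\qquad \langle u,v\rangle=u_2v_3+u_3v_2,$$
so that $\langle\cdot,\cdot\rangle$ is $\FF_p$-bilinear and
\begin{equation}\label{eqn:expand}
Q(x+su)=Q(x)+s\langle x,u\rangle+s^2Q(u)\qquad\hbox{for } s\in\FF_p.
\end{equation}

{\bf Construction:} Let $Z=\{z\in E: Q(z)=1+z\}$ and
$$\Gamma_t=\{(x,\,Q(x)-tx-t^2): x\in E\}.$$
Let $\mathcal L$ consist of the pairs
$$\alpha=(x,\,Q(x)),\qquad \beta=(z,\,\langle x,z\rangle-x),\qquad\hbox{where } x\in E,\ z\in Z.$$

For $z\in Z$ and $t\in\FF_p$, (\ref{eqn:expand}) gives
$$Q(x+tz)-t(x+tz)-t^2=Q(x)+t(\langle x,z\rangle-x)+t^2(Q(z)-z-1),$$
and the last term is zero. Hence $\alpha+t\beta\in\Gamma_t$.

Next we show that $\Gamma_t$ is a Sidon set. In a nontrivial solution of $a+b=c+d$ in $\Gamma_t$, the first coordinates of $a,b,c,d$ are $x$, $x+u+v$, $x+u$, $x+v$ with $u,v\ne0$. Comparing second coordinates gives
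$$0=Q(x)+Q(x+u+v)-Q(x+u)-Q(x+v)=\langle u,v\rangle.$$
So $w=u/v$ satisfies $w_3=-w_2$, and therefore $w_1=-w$. Applying this five times yields $w=w_5=-w$, which is impossible as $p$ is odd and $w\neq 0$.

Three distinct collinear points of $\Gamma_t$ would have first coordinates $x+su$, for some $u\ne0$ and three values $s\in\FF_p$, and their second coordinates would be an affine function of $s$. But by (\ref{eqn:expand}) the second coordinate is a quadratic polynomial in $s$ with leading coefficient $Q(u)\ne0$. Hence $\Gamma_t$ is a Sidon cap.

Since $|\mathcal L|=p^5|Z|$, it remains to prove the following.

\medskip
{\bf Claim.} $|Z|\ge p^2+1$.

{\it Proof of Claim.} If $a\in E\setminus\FF_p$, then its conjugates $a_0,\ldots,a_4$ are distinct. Define
$$z=z(a)=-(a_1,a_3;a_4,a_2)=\frac{(a_1-a_4)(a_2-a_3)}{(a_1-a_2)(a_3-a_4)}.$$
Shifting all indices by $2$ and by $3$, we obtain
\begin{align*}
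z_2z_3&=\frac{(a_3-a_1)(a_4-a_0)}{(a_3-a_4)(a_0-a_1)}\cdot\frac{(a_4-a_2)(a_0-a_1)}{(a_4-a_0)(a_1-a_2)}\\
&=\frac{(a_1-a_3)(a_2-a_4)}{(a_1-a_2)(a_3-a_4)}=1+z,
\end{align*}
where the last step is the identity
$$(a_1-a_3)(a_2-a_4)=(a_1-a_2)(a_3-a_4)+(a_1-a_4)(a_2-a_3).$$
So $z(a)\in Z$.

Suppose that $z(a)=z(b)$, and let $\mu\in \mathrm{PGL}_2(E)$ be the M\"obius map taking $a_2,a_3,a_4$ to $b_2,b_3,b_4$. As $\mu$ preserves cross-ratios, $z(a)=z(b)$ gives $\mu(a_1)=b_1$, and $z(a)^p=z(b)^p$ gives $\mu(a_0)=b_0$. Scale a matrix of $\mu$ so that one entry is $1$. Raising all entries to the power $p$ produces a map that again takes $a_i$ to $b_i$ for every $i$. This map must be $\mu$, so the entries lie in $\FF_p$. Therefore $b$ lies in the orbit of $a$ under $\mathrm{PGL}_2(\FF_p)$, a group of order $p^3-p$, and
$$|Z|\ge\frac{p^5-p}{p^3-p}=p^2+1.$$
This proves the claim and the lemma.
\end{proof}

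\subsection{Lifting to characteristic zero}

In this subsection $\tau_i$, $L$ and $r$ are as in Proposition~\ref{prop:lines}, and constants may depend on the $\tau_i$. We use three standard facts about a fixed number field $M$ of degree $d$.

\begin{enumerate}
\item[(F1)] For large $x$, there is a prime ideal of $M$ whose norm is a prime in $[x,2x]$. This follows from Landau's prime ideal theorem~\cite{La}.
\item[(F2)] An ideal of norm $p$ contains a nonzero element all of whose conjugates have absolute value $O(p^{1/d})$. This follows from Minkowski's convex body theorem.
\item[(F3)] A fixed absolutely irreducible polynomial over $M$ in $r+1$ variables has $(1+o(1))p^r$ zeros modulo a prime ideal of prime norm $p\to\infty$. Indeed, it stays absolutely irreducible modulo all but finitely many primes by the Bertini--Noether theorem~\cite{FJ}, and then the Lang--Weil estimate~\cite{LW} applies.
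\end{enumerate}

\begin{lemma}\label{lem:box}
There is a constant $C$ such that the following holds for large $x$, with
$$K=\exp\left(C(\log x)^{r/(r+1)}\right).$$
There are a prime $p\in[x/K,x]$, a subring $R\subset L$ containing $1,\tau_1,\ldots,\tau_k$, a ring homomorphism $\pi:R\to\FF_p$, and a set $B\subset R$ on which $\pi$ is injective, such that
$$|B|\ge p/K\qquad\hbox{and}\qquad |B+\tau_iB|\le Kp\quad\hbox{for all } i.$$
\end{lemma}

\begin{proof}
First let $r=0$, so that $L$ is a number field, say of degree $d$. Let $\mathcal O$ be its ring of integers, with integral basis $\omega_1,\ldots,\omega_d$, and let $g$ be a positive integer with $g\tau_i\in\mathcal O$ for all $i$. By (F1) there is a prime ideal $\mathfrak p$ of prime norm $p\in[x/2,x]$, and $p\nmid g$ as $x$ is large. Let $R=\mathcal O[1/g]$ and let $\pi$ be reduction modulo $\mathfrak p$.

Take $\gamma\in\mathfrak p$ as in (F2). Every class of $\mathcal O$ modulo $\gamma\mathcal O$, and hence every class modulo $\mathfrak p$, has a representative $\sum_j s_j\gamma\omega_j$ with $0\le s_j<1$. Let $B$ contain one such representative of each class modulo $\mathfrak p$, so that $|B|=p$. The elements of $g(B+\tau_iB)$ lie in $\mathcal O$ and all their conjugates have absolute value $O(p^{1/d})$. There are $O(p)$ such elements, as required.

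Now let $r\ge1$. Write $L=\QQ(X)(\theta)$, where $X=(X_1,\ldots,X_r)$ is a transcendence basis. After scaling $\theta$, we may assume that its monic minimal polynomial $F(X,Y)$, of degree $d$ in $Y$, has coefficients in $\ZZ[X]$. The ring $\Lambda=\ZZ[X,\theta]\cong\ZZ[X,Y]/(F)$ is a free $\ZZ[X]$-module with basis $1,\theta,\ldots,\theta^{d-1}$. Choose a nonzero $g\in\ZZ[X]$ with $g\tau_i\in\Lambda$ for all $i$, and let $R=\Lambda[1/g]$.

Let $h$ be the largest integer for which $H:=2^{dh^{r+1}}\le x/2$. Then
$$h=\Theta\left((\log x)^{1/(r+1)}\right)\qquad\hbox{and}\qquad x/H=\exp(O(h^r)).$$
Let $B_0$ be the set of combinations of the $dh^r$ monomials
$$X_1^{e_1}\cdots X_r^{e_r}\theta^j,\qquad 0\le e_1,\ldots,e_r<h,\quad 0\le j<d,$$
with coefficients in $\{0,1,\ldots,2^h-1\}$. Thus $|B_0|=H$. Multiplication by a fixed element of $\Lambda$ is given by a fixed matrix over $\ZZ[X]$, so it raises degrees by $O(1)$ and multiplies the largest coefficient by $O(1)$. Consequently,
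\begin{equation}\label{eqn:sumset}
|B_0+\tau_iB_0|=|gB_0+g\tau_iB_0|\le 2^{(h+O(1))\,d\,(h+O(1))^r}=H\exp(O(h^r)).
\end{equation}

Apply (F1) and (F3) to an absolutely irreducible factor of $F$ and a number field over which it is defined. We obtain a prime $p\in[H,2H]$ such that $F$ has at least $p^r/2$ zeros in $\FF_p^{r+1}$. Pick one of these zeros uniformly at random, and let $\pi:\Lambda\to\FF_p$ be evaluation at it.

Let $b$ be a nonzero element of $B_0-B_0$, and let $\nu\in\ZZ[X]$ be the determinant of multiplication by $b$ on $\Lambda$. Then $\nu\ne0$, its degree is $O(h)$, and its coefficients have absolute value at most $2^{O(h)}$. As $p\ge 2^{h^2}$, the polynomial $\nu$ is nonzero modulo $p$, so it has $O(hp^{r-1})$ zeros in $\FF_p^r$. Each of them extends to at most $d$ zeros of $F$. By the Cayley--Hamilton theorem, $b$ divides $\nu$ in $\Lambda$, so $\pi(b)=0$ implies $\pi(\nu)=0$. Hence $\pi(b)=0$ with probability $O(h/p)$. In the same way, $\pi(g)=0$ with probability $O(1/p)$.

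The expected number of pairs $(b,b')\in B_0^2$ with $\pi(b)=\pi(b')$ is therefore at most $H+O(hH^2/p)=O(hH)$. By Markov's inequality we may fix $\pi$ so that there are $O(hH)$ such pairs and $\pi(g)\ne0$. Then $\pi$ extends to $R$, and the Cauchy--Schwarz inequality gives $|\pi(B_0)|=\Omega(H/h)$. Let $B\subset B_0$ contain one preimage of each element of $\pi(B_0)$. By (\ref{eqn:sumset}), all the required bounds hold with $K=\exp(O(h^r))$.
\end{proof}

{\bf Proof of Proposition~\ref{prop:lines}.}
Apply Lemma~\ref{lem:box} with $x=N^{1/5}$. For $c\in\FF_p$, let $m_i(c)$ be the number of preimages of $c$ in $B+\tau_iB$. Choose $s_i(c)$ uniformly at random among these preimages, independently for all $i$ and $c$. If there is none, let $s_i(c)$ be any integer with image $c$. Thus $s_i:\FF_p\to R$ and $\pi(s_i(c))=c$.

Call a pair $(a,b)\in B^2$ {\em good} if
$$s_i(\pi(a+\tau_ib))=a+\tau_ib\qquad\hbox{for all } i.$$
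This has probability $\prod_i m_i(\pi(a+\tau_ib))^{-1}$. For fixed $b$, the residues $\pi(a+\tau_ib)$ with $a\in B$ are distinct, so the average of $m_i(\pi(a+\tau_ib))$ over $B^2$ is at most
$$\frac{|B+\tau_iB|}{|B|}\le K^2.$$
The function $(m_1\cdots m_k)^{-1}$ is convex on the positive orthant. By Jensen's inequality, the expected number of good pairs is at least $|B|^2K^{-2k}\ge\varepsilon p^2$, where $\varepsilon=K^{-2k-2}$. Fix maps $s_i$ with at least this many good pairs, and let $W\subset\FF_p^2$ be the set of images of good pairs. Since $\pi$ is injective on $B$, we have $|W|\ge\varepsilon p^2$.

Take $\Gamma_t$ and $\mathcal L$ from Lemma~\ref{lem:finite}, and translate $\mathcal L$ by a uniformly random pair $(\alpha_0,\beta_0)\in\FF_p^{10}\times\FF_p^{10}$. A given translated pair lies in $W$ in each of the ten coordinates with probability at least $\varepsilon^{10}$. Fix $(\alpha_0,\beta_0)$ so that at least $\varepsilon^{10}p^7$ pairs do. Writing $\bar\tau_i=\pi(\tau_i)$ and applying $s_i$ coordinatewise, define
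$$A_i=s_i\left(\Gamma_{\bar\tau_i}+\alpha_0+\bar\tau_i\beta_0\right)\subset R^{10}.$$
Then $|A_i|=p^5\le N$. Each of the chosen pairs is the image of a pair $(\alpha,\beta)\in B^{10}\times B^{10}$ that is good in every coordinate. For such a pair,
$$\alpha+\tau_i\beta=s_i\left(\pi(\alpha)+\bar\tau_i\pi(\beta)\right)\in A_i\qquad\hbox{for all } i.$$
The number of these pairs is at least
$$\varepsilon^{10}p^7\ge K^{-20k-27}N^{7/5}.$$

Finally, $\pi$ maps $A_i$ bijectively onto a translate of $\Gamma_{\bar\tau_i}$. It preserves the equation $a+b=c+d$, so $A_i$ is a Sidon set. Three points $a,b,c$ lie on an affine line exactly when all $2\times2$ minors of the matrix with rows $b-a$ and $c-a$ vanish. This is also preserved by $\pi$, so $A_i$ is a Sidon cap. \qed

\subsection{From lines to similar copies}

In a complex vector space, a {\em copy} of $P$ is a set $\{b+tw:t\in P\}$, where $b$ and $w$ are vectors and $w\neq0$.

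\begin{lemma}\label{lem:project}
Let $T$ be a Sidon set of at most $n$ points in a finite-dimensional complex vector space, with no three points on a real line. Then $f_P(n)$ is at least the number of copies of $P$ in $T$.
\end{lemma}

\begin{proof}
Almost every complex linear functional $\varphi$ is nonzero on all nonzero vectors of the form $a-b$ or $a+b-c-d$ with $a,b,c,d\in T$. Such a $\varphi$ is injective on $T$, and $\varphi(T)$ is a Sidon set.

For distinct $a,b,c\in T$, the vectors $u=b-a$ and $v=c-a$ are independent over $\RR$. The imaginary part of $\varphi(u)\overline{\varphi(v)}$ is a real polynomial in the real and imaginary parts of the coefficients of $\varphi$, and it is not identically zero. Indeed, either $u$ and $v$ are independent over $\CC$ and their images can be prescribed, or $v=\lambda u$ with $\lambda\notin\RR$. So $\varphi(a),\varphi(b),\varphi(c)$ are not collinear for almost every $\varphi$.

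Hence we can choose $\varphi$ injective on $T$ with $\varphi(T)$ parallelogram-free. Distinct copies of $P$ in $T$ then map to distinct similar copies of $P$. To reach exactly $n$ points, add points one at a time, each avoiding finitely many lines and points.
\end{proof}

{\bf Proof of Theorem~\ref{thm:main}.}
Write $L=L_P$. We first put $P$ in a convenient form. The M\"obius map $\mu_0(t)=(t_1,t_2;t_3,t)$ takes $P$ into $L\cup\{\infty\}$, while $\mu_0(\infty)=\rho\notin L$ by (\ref{eqn:ordinary}). Choose a rational number $e\notin\mu_0(P)$, let $\mu=1/(\mu_0-e)$, and put
$$\tau_i=\mu(t_i)\in L,\qquad \zeta=\mu(\infty)\in\CC\setminus L,\qquad c_i=\frac{1}{\tau_i-\zeta}.$$
The $\tau_i$ are distinct and have the same cross-ratios as the $t_i$, so they generate $L$. The M\"obius map $t\mapsto1/(\mu(t)-\zeta)$ fixes $\infty$, so it is a similarity. We may therefore assume that $P=\{c_1,\ldots,c_k\}$. Note that
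\begin{equation}\label{eqn:ratio}
\frac{c_i}{c_j}=1+\frac{\tau_j-\tau_i}{\tau_i-\zeta}\notin L\qquad\hbox{for } i\ne j.
\end{equation}

Apply Proposition~\ref{prop:lines} with $N=\lfloor n/k\rfloor$, and define
$$T_i=\{c_i\cdot(1,a): a\in A_i\}\subset\CC^{11}\qquad\hbox{and}\qquad T=T_1\cup\cdots\cup T_k.$$
The points of $T_i$ have first coordinate $c_i$, so the union is disjoint. If $(\alpha,\beta)$ is one of the pairs given by the proposition, then $c_i\tau_i=1+c_i\zeta$ yields
$$(0,\beta)+c_i\cdot(1,\alpha+\zeta\beta)=c_i\cdot(1,\alpha+\tau_i\beta)\in T_i\qquad\hbox{for all } i.$$
These $k$ points form a copy of $P$. Its points in $T_1$ and $T_2$ determine $(\alpha,\beta)$, so distinct pairs give distinct copies. By Lemma~\ref{lem:project}, it remains to check that $T$ is a Sidon set with no three points on a real line.

Suppose that $x+x'=y+y'$ with $x,x',y,y'\in T$. The first coordinates satisfy the same equation and $P$ is a Sidon set. So, after possibly swapping $y$ and $y'$, we have $x,y\in T_i$ and $x',y'\in T_j$ for some $i,j$. If $i=j$, then $x\in\{y,y'\}$ because $A_i$ is a Sidon set. If $i\ne j$, then every coordinate of $x-y=y'-x'$ lies in $c_iL\cap c_jL$, which is $\{0\}$ by (\ref{eqn:ratio}). Hence $x=y$.

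Now suppose that three points of $T$ lie on a real line. On this line the first coordinate is either constant or injective. In the first case some $A_i$ has three collinear points, and in the second case $P$ does. Both are impossible. \qed

\section{Proof of Theorem~\ref{thm:all}}

We start from the product $P^m\subset\CC^m$, in which every combinatorial line is a copy of $P$. The product has many parallelograms. We destroy them by adding quadratic coordinates, chosen so that a large family of combinatorial lines stays straight.

Let
$$m=\lfloor\log_k n\rfloor,\qquad s=\lfloor\log_2m\rfloor,\qquad j=\lfloor\log_2s\rfloor,$$
and identify $\Omega=\FF_2^s\setminus\{0\}$ with a subset of $\{1,\ldots,m\}$. Let $\mathcal F$ be the family of sets $U\setminus\{0\}$, where $U$ is a $j$-dimensional subspace of $\FF_2^s$. Counting only graphs of linear maps $\FF_2^j\to\FF_2^{s-j}$ shows that
$$|\mathcal F|\ge2^{j(s-j)}.$$
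Each $I\in\mathcal F$ has fewer than $s$ elements. Write $\mathbf 1_I\in\CC^m$ for its indicator vector.

\medskip
{\bf Construction:} Let $V$ be the linear span of the matrices $\mathbf 1_I\mathbf 1_I^{\mathsf T}$, $I\in\mathcal F$, in $\CC^{m\times m}$. Define
$$\Psi:\CC^m\to\CC^m\times(\CC^{m\times m}/V),\qquad \Psi(x)=(x,\ xx^{\mathsf T}+V),$$
and let $T=\Psi(P^m)$.
\medskip

The map $\Psi$ is injective, so $n/k<|T|\le n$. Let $I\in\mathcal F$, and let $y\in\CC^m$ be zero on $I$ with all other coordinates in $P$. Then
$$\Psi(y+t\mathbf 1_I)=\Psi(y)+t\,(\mathbf 1_I,\ y\mathbf 1_I^{\mathsf T}+\mathbf 1_Iy^{\mathsf T}+V),$$
because the coefficient of $t^2$ lies in $V$. As $t$ runs over $P$, we obtain a copy of $P$ in $T$, and this copy determines $I$ and $y$. So the number of copies is at least
\begin{equation}\label{eqn:count}
|\mathcal F|\,k^{m-s}\ge n\,2^{j(s-j)}k^{-s-1}=n\,2^{(1-o(1))s\log_2s}.
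\end{equation}
Here $2^s=\Theta(\log n)$ and $\log_2s=(1/\log 2+o(1))\log\log\log n$. Since $1/\log2>1$, the right side of (\ref{eqn:count}) exceeds $n(\log n)^{\log\log\log n}$ for large $n$. It remains to verify the hypotheses of Lemma~\ref{lem:project}.

If three points of $T$ lie on a real line, then there are distinct $x,y,y'\in P^m$ with $y'-x=\lambda(y-x)$ for some real $\lambda\notin\{0,1\}$. Any coordinate in which $x$ and $y$ differ then gives three collinear points of $P$, a contradiction.

To prove that $T$ is a Sidon set, we use the following property of $V$.

\medskip
{\bf Claim.} Let $M\in V$, and let $a\ne b$ be indices with $M_{ab}\ne0$. Then there is an index $c\notin\{a,b\}$ with $M_{ac}=M_{bc}=M_{ab}$.

{\it Proof of Claim.} Write $M=\sum_I\lambda_I\mathbf 1_I\mathbf 1_I^{\mathsf T}$, so that $M_{ab}$ is the sum of $\lambda_I$ over all $I\supset\{a,b\}$. As $M_{ab}\ne0$, we have $a,b\in\Omega$. Let $c=a+b\in\Omega$. A subspace that contains two of $a,b,c$ contains all three, so $M_{ab}$, $M_{ac}$ and $M_{bc}$ are the same sum. \qed
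\medskip

Suppose that $\Psi(x)+\Psi(x')=\Psi(y)+\Psi(y')$, where $x,x',y,y'\in P^m$ and both $u=y-x$ and $v=y'-x$ are nonzero. Then $x+x'=y+y'$. Since $P$ is a Sidon set, in every coordinate $x$ agrees with $y$ or with $y'$, so $u$ and $v$ have disjoint supports. Also $x'=x+u+v$, and therefore
$$M:=uv^{\mathsf T}+vu^{\mathsf T}=xx^{\mathsf T}+x'x'^{\,\mathsf T}-yy^{\mathsf T}-y'y'^{\,\mathsf T}\in V.$$
Choose $a$ in the support of $u$ and $b$ in the support of $v$. Then $M_{ab}=u_av_b\ne0$, so the Claim gives an index $c$ with
$$u_av_c=M_{ac}\ne0\qquad\hbox{and}\qquad v_bu_c=M_{bc}\ne0.$$
Thus $c$ lies in both supports, a contradiction. Hence $T$ is a Sidon set, and Lemma~\ref{lem:project} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:sidon}}

Apply Proposition~\ref{prop:lines} with $\tau_i=i$ and $N=n$, so that $L=\QQ$ and $r=0$. We obtain Sidon sets $A'_1,\ldots,A'_k\subset\QQ^{10}$ of size at most $n$, and $\Omega(n^{7/5})$ distinct progressions $(\alpha+\beta,\ldots,\alpha+k\beta)$ in $A_1'\times\cdots\times A_k'$.

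Choose a linear map $\varphi:\QQ^{10}\to\QQ$ that is nonzero on each of the finitely many nonzero vectors $a-b$ and $a+b-c-d$ with $a,b,c,d$ in the same $A'_i$. Scale $\varphi$ so that it takes integer values on every $A'_i$. Then $\varphi$ is injective on $A'_i$, and $\varphi(A'_i)$ is a Sidon set. For a sufficiently large integer $D$, the sets $A_i=\varphi(A'_i)+iD$ are disjoint. Each of the progressions above maps to a progression in $A_1\times\cdots\times A_k$ with common difference $\varphi(\beta)+D$, and distinct progressions have distinct images. \qed

\end{document}
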